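# On quantum limits of point scatterers on two-dimensional flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the high energy limits of the eigenfunctions of the Laplacian with a delta potential on a flat two-dimensional torus. On every torus and for every coupling, their dependence on position is given by explicit profiles attached to the closed geodesics through the scatterer. On rational tori, including the square torus, every limit has a Lipschitz density, and the lengths of the geodesics involved fall into at most two commensurability classes. This is the counterpart for point scatterers of Jakobson's classification. On these tori, absolute continuity persists with any finite number of scatterers. Finally, on almost every torus, strong coupling produces limits whose density has a corner along a prescribed closed geodesic through the scatterer.

## 1 Introduction

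The Laplacian with a point scatterer was proposed by Šeba [14] as a model lying between integrability and chaos. The scatterer affects a negligible set of classical trajectories, but it changes the eigenfunctions substantially, especially in the strong coupling regime of Shigehara [15]. A basic question is to determine the quantum limits, that is, the weak limits of the densities of normalized eigenfunctions and of their lifts to phase space.

Without scatterer, the situation is well understood. Zygmund's inequality [18] shows that the limits are absolutely continuous in position. Jakobson [5] classified them on the square torus: their densities are trigonometric polynomials whose nonzero frequencies lie on at most two circles. For bounded or square integrable potentials, related regularity and control results are proved in [1, 2]. They do not cover a delta potential.

Ueberschär [16, §4] asked for a classification like Jakobson's for a point scatterer, in both coupling regimes, on the square torus and on general rational and irrational tori. The known results concern typical eigenfunctions or particular subsequences. Almost all new eigenfunctions equidistribute in position [12] and, on the square torus, in phase space [9]. On the other hand, localization in momentum occurs in various forms [6, 7, 10]. The closest work is that of Kurlberg and Rosenzweig [8], who constructed on the square torus a limit which is not uniform in position. Invariance under the geodesic flow is studied in [17]. To our knowledge, it was not known whether eigenfunctions on the square torus can concentrate on a closed geodesic.

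Here we determine the form of the position dependence of all quantum limits, and we exclude such concentration on rational tori. The idea is to view the torus as a periodic waveguide in each rational direction. At high energy, only the two modes closest to threshold can create a non-uniform density across this waveguide, and they can be computed. If they are strongly evanescent, they concentrate on a geodesic. On a rational torus, we show that this would force so many other geodesics to carry mass that the total mass would be infinite. The decomposition by rational directions is classical [1, 5], and the use of arithmetic copies to exclude concentration is in the spirit of Rudnick and Sarnak [11]. We do not classify the momentum marginals, for which we refer to [7].

Section 2 introduces the notation and Section 3 contains the modal decomposition. General tori are treated in Section 4 and rational tori in Section 5. In Section 6, we construct limits which are not trigonometric polynomials. Section 7 lists the remaining questions. The principal statements are Theorem 4.1 (form of the limits), Theorems 5.1 and 5.2 (rational case) and Theorem 6.1 (existence).

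## 2 Setting of the problem

Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume one. Let $\mathbb T$ be the torus whose characters are the $e^{i\xi\cdot x}$, $\xi\in\Lambda$, and let $dx$ be its Haar probability measure. We call $\mathbb T$ *rational* if there is $r>0$ such that $|\xi|^2\in r\mathbb Z$ for all $\xi\in\Lambda$. "Almost every torus" refers to the Lebesgue measure class on Gram matrices.

We place the scatterer at the origin. For $\lambda$ outside the spectrum of $-\Delta$, set
$$
G_\lambda(x)=\sum_{\xi\in\Lambda}\frac{e^{i\xi\cdot x}}{|\xi|^2-\lambda},\qquad M(\lambda)=\|G_\lambda\|_{L^2}^2,\qquad F(\lambda)=\sum_{\xi\in\Lambda}\Big(\frac1{|\xi|^2-\lambda}-\frac{|\xi|^2}{|\xi|^4+1}\Big).
$$
Apart from Laplace eigenfunctions vanishing at the origin, the normalized eigenfunctions of the point scatterer are the $g_\lambda=G_\lambda/\sqrt{M(\lambda)}$, where $\lambda$ solves
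$$
i)\quad F(\lambda)=\alpha\qquad\text{or}\qquad ii)\quad F(\lambda)+\pi\log\lambda=\alpha. \tag{1}
$$
Here $\alpha\in\mathbb R$ is fixed. Equation $i)$ is the weak coupling, and $ii)$ is the strong coupling written in renormalized form (see [16, §§2–3]). Until Section 6, we allow any sequence $\lambda_j\to+\infty$ outside the Laplace spectrum. All couplings are therefore covered.

Let $(u_j)$ converge weakly to zero in $L^2(\mathbb T)$. Up to a subsequence, there is a nonnegative measure $\tilde\mu$ on $\mathbb T\times S^1$ such that
$$
\sum_{\xi\ne0}\chi(\xi/|\xi|)\,\hat u_j(\xi+w)\,\overline{\hat u_j(\xi)}\longrightarrow\int e^{-iw\cdot x}\chi(\omega)\,d\tilde\mu(x,\omega)=:\int\chi\,d\tilde\mu_w \tag{2}
$$
for all $w\in\Lambda$ and $\chi\in C(S^1)$ (see [3]). Its projection $\mu$ on $\mathbb T$ is the limit of $|u_j|^2dx$. When $u_j=g_{\lambda_j}$, we call $\mu$ a *quantum limit* and $\tilde\mu$ its *lift*. Below, $c$ and $C$ denote positive constants independent of $\lambda$.

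**Lemma 2.1.** *For fixed $\varepsilon>0$ and large $\lambda$, we have*
$$
M(\lambda)\ge c\,\lambda^{-1/3},\qquad \sum_{||\xi|^2-\lambda|\ge\varepsilon\sqrt\lambda}(|\xi|^2-\lambda)^{-2}\le C_\varepsilon\,\lambda^{-1/2}. \tag{3}
$$

*Proof.* By Lemma A.1 in the appendix, if $K$ is large enough, at least $\lambda^{1/3}$ lattice points satisfy $\lambda<|\xi|^2\le\lambda+K\lambda^{1/3}$. This gives the first bound. By the same lemma, for $Y\ge\varepsilon\sqrt\lambda$ there are $O(Y)$ points with $||\xi|^2-\lambda|\le Y$. A dyadic summation gives the second bound. ∎

In particular, $u_j=g_{\lambda_j}$ satisfies
$$
\sum_{||\xi|^2-\lambda_j|\ge\varepsilon\sqrt{\lambda_j}}|\hat u_j(\xi)|^2\longrightarrow0\qquad\text{for all }\varepsilon>0. \tag{4}
$$

**Lemma 2.2.** *If a bounded sequence $(u_j)$ satisfies (4), then for $w\neq0$ the measure $\tilde\mu_w$ is supported in $\{\omega\cdot w=0\}$.*

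*Proof.* Take $\chi$ vanishing near this set. Since $|\xi+w|^2-|\xi|^2=2\xi\cdot w+|w|^2$, there is $\varepsilon>0$ such that, for large $j$, each nonzero term of (2) has $\xi$ or $\xi+w$ in the range of summation of (4). The Cauchy–Schwarz inequality concludes the proof. ∎

Let $\mathscr P$ be the set of primitive vectors of $\Lambda$, taken up to sign. For $v\in\mathscr P$, the set $\gamma_v=\{x\,|\,v\cdot x\in2\pi\mathbb Z\}$ is a closed geodesic through the scatterer, of length $2\pi|v|$. Its direction is the unit vector $e_v$ defined by $\xi\cdot e_v=\det(\xi,v)/|v|$. We say that $v$ is *active* for $\mu$ if $\hat\mu(lv)\ne0$ for some integer $l\ne0$. The set of active vectors is denoted $\mathscr A$.

## 3 Modal decomposition along a closed geodesic

### 3.1 The transverse problem

We call $(\sigma,\theta)\in\mathbb R^2$ *regular* if $(n+\theta)^2\ne\sigma$ for all $n\in\mathbb Z$. For such a pair, set
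$$
a_n=\frac1{(n+\theta)^2-\sigma},\qquad \Phi_{\sigma,\theta}(t)=\sum_{n\in\mathbb Z}a_ne^{i(n+\theta)t},\qquad R_l(\sigma,\theta)=\sum_{n\in\mathbb Z}a_na_{n+l}.
$$
Then $|\Phi|^2=\sum_l R_le^{ilt}$ and $|R_l|\le R_0$. The $R_l$ are even and 1-periodic in $\theta$. The function $\Phi$ solves $\Phi''+\sigma\Phi=0$ on $(0;2\pi)$. For $\sigma=\kappa^2\ne0$, computing Fourier coefficients gives, on $[0;2\pi]$,
$$
\Phi(t)=\frac{\pi e^{i\pi\theta}}{2\kappa}\Big(\frac{e^{i\kappa(t-\pi)}}{\sin\pi(\theta-\kappa)}-\frac{e^{-i\kappa(t-\pi)}}{\sin\pi(\theta+\kappa)}\Big),\qquad
\Phi(0)=\frac{\pi\sin2\pi\kappa}{2\kappa\sin\pi(\theta-\kappa)\sin\pi(\theta+\kappa)}. \tag{5}
$$

**Lemma 3.1.** *For every regular pair,*
$$
(l^2-4\sigma)R_l=2\Phi(0),\qquad l\ne0. \tag{6}
$$
*Moreover, $|\Phi|^2$ is not constant.*

*Proof.* With $y=n+\theta$, one checks that
$$
(l^2-4\sigma)a_na_{n+l}=a_n+a_{n+l}+\frac2l\big((y+l)a_{n+l}-ya_n\big).
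$$
The last term telescopes when we sum over $n$, which gives (6). If $\Phi(0)\ne0$, then $R_1\ne0$. If $\Phi(0)=0$, the continuous function $|\Phi|^2$ has a zero without vanishing identically. ∎

**Lemma 3.2.** *Let $I$ be a bounded interval and $S>0$. Every solution of $y''+\sigma y=0$ on $I$, with $\sigma\ge-S$, satisfies*
$$
\sup_I|y|^2\le C_{I,S}\int_I|y|^2. \tag{7}
$$
*In addition, the following estimates hold uniformly in $\theta$.*

*1) If $l\ne0$ and $\sigma\ge l^2$, then $|R_l|\le C\sigma^{-1/2}R_0$.*

*2) If $\sigma\le-1$, then $c\le|\sigma|^{3/2}R_0\le C$. For each $l$, $|\sigma|^{3/2}R_l\to\pi/2$ as $\sigma\to-\infty$.*

*3) For every regular pair, $\sup|\Phi|^2\le C(R_0+R_0^{2/3})$.*

*Proof.* For $\sigma=\kappa^2>0$, write $y=Ae^{i\kappa t}+Be^{-i\kappa t}$, so that
$$
|y|^2=|A|^2+|B|^2+2\,\mathrm{Re}(A\overline Be^{2i\kappa t}).
$$
Integration gives (7) for large $\kappa$. For $\sigma$ in a compact set, (7) follows by compactness, because solutions depend continuously on $\sigma$ and on their Cauchy data. For $y=\Phi$ and $\kappa\ge|l|$, the same formula gives $R_0\ge(|A|^2+|B|^2)/2$ and $|R_l|\le C|AB|/\kappa$. This is 1).

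For $\sigma\le-1$, comparison with Riemann sums of step $|\sigma|^{-1/2}$ for $\int_{\mathbb R}(1+y^2)^{-2}dy=\pi/2$ gives 2). Similarly, $\sup|\Phi|^2\le(\sum a_n)^2\le C/|\sigma|\le CR_0^{2/3}$. Together with (7), this proves 3). ∎

### 3.2 Reduction to the modes closest to threshold

Fix a primitive vector $v$. For some $\tau_v\in\mathbb R$, the lattice is the disjoint union of the lines
$$
L_m(v)=\{\xi\in\Lambda\,|\,\det(\xi,v)=m\}=\Big\{\frac m{|v|}e_v+(n+m\tau_v)v\ \Big|\ n\in\mathbb Z\Big\},\qquad m\in\mathbb Z.
$$
On $L_m(v)$, we have
$$
|\xi|^2-\lambda=|v|^2\big((n+m\tau_v)^2-\sigma_m\big),\qquad \sigma_m=\frac{\lambda|v|^2-m^2}{|v|^4}. \tag{8}
$$
This yields the modal decomposition
$$
G_\lambda(x)=|v|^{-2}\sum_{m\in\mathbb Z}e^{im\,e_v\cdot x/|v|}\,\Phi_{\sigma_m,m\tau_v}(v\cdot x). \tag{9}
$$
The mode $m$ oscillates across $\gamma_v$ if $\sigma_m>0$ and is evanescent if $\sigma_m<0$. Let $N=N_v(\lambda)$ be an integer nearest to $|v|\sqrt\lambda$. For $|m|\ne N$, the number $\sigma_m$ has the sign of $N-|m|$, and
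$$
|\sigma_m|\ge c\,\big|N-|m|\big|\sqrt\lambda. \tag{10}
$$
We set $\sigma_v(\lambda)=\sigma_N$ and choose $\theta_v(\lambda)\in[-1/2;1/2]$ congruent to $N\tau_v$ modulo one. The mass of $\hat g_\lambda$ on $L_N(v)\cup L_{-N}(v)$ is
$$
c_v(\lambda)=\frac{2R_0(\sigma_v(\lambda),\theta_v(\lambda))}{M(\lambda)|v|^4}. \tag{11}
$$

**Proposition 3.1.** *For fixed $v\in\mathscr P$ and $l\ne0$,*
$$
\int_{\mathbb T}e^{-ilv\cdot x}|g_\lambda|^2dx=c_v(\lambda)\,\frac{R_l}{R_0}\big(\sigma_v(\lambda),\theta_v(\lambda)\big)+O(\lambda^{-1/4}). \tag{12}
$$
*For every finite set $\mathscr F\subset\mathscr P$, we have $\limsup_{\lambda\to\infty}\sum_{v\in\mathscr F}c_v(\lambda)\le1$.*

*Proof.* By (9), the left side of (12) equals $M(\lambda)^{-1}|v|^{-4}\sum_mR_l(\sigma_m,m\tau_v)$. For $l=0$, this expression equals one. Hence, by (10) and Lemma 3.2 1), the terms $|m|<N$ contribute $O(\lambda^{-1/4})$. By (3), (10) and Lemma 3.2 2), the terms $|m|>N$ contribute $O(\lambda^{1/3-3/4})$. The terms $m=\pm N$ give the main term.

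Now take distinct $v,v'\in\mathscr P$. A point $\xi$ lying both on $L_{\pm N_v}(v)$ and on $L_{\pm N_{v'}}(v')$ satisfies $|\xi\cdot e_v|\ge\sqrt\lambda-C$ and $|\xi\cdot e_{v'}|\ge\sqrt\lambda-C$. As $e_v\ne\pm e_{v'}$, this implies $|\xi|^2\ge(1+c)\lambda$ for large $\lambda$. By (4), the mass counted more than once in the sum tends to zero. ∎

## 4 Quantum limits in the general case

**Theorem 4.1.** *Let $\mu$ be a quantum limit on any flat two-dimensional torus, obtained along $(\lambda_j)$. Extract a subsequence such that $M(\lambda_j)\to M\in[0;+\infty]$ and such that the lift $\tilde\mu$ exists. Then*
$$
\mu=c_0\,dx+\sum_{v\in\mathscr A}c_v\,\nu_v,\qquad 
\tilde\mu=dx\otimes\varrho+\sum_{v\in\mathscr A}c_v\,\nu_v\otimes\frac{\delta_{e_v}+\delta_{-e_v}}2. \tag{13}
$$
*Here $c_0\ge0$, $c_v>0$, $c_0+\sum c_v=1$, and $\varrho$ is a nonnegative measure of mass $c_0$. The probability measures $\nu_v$ are as follows.*

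*a) If $M=+\infty$, then $\nu_v=(1+h_v\cos(l_v\,v\cdot x))\,dx$, with $l_v$ a positive integer and $0<|h_v|\le1$.*

*b) If $0<M<+\infty$, then there are regular pairs $(\sigma_v,\theta_v)$ such that*
$$
c_v\,\nu_v=\frac2{M|v|^4}\,|\Phi_{\sigma_v,\theta_v}(v\cdot x)|^2\,dx. \tag{14}
$$
*The series of densities converges uniformly, so $\mu$ has a continuous density.*

*c) If $M=0$, then $\nu_v$ is the normalized length measure on $\gamma_v$.*

*Proof.* By a diagonal extraction, we may assume that for every $v\in\mathscr P$
$$
c_v(\lambda_j)\to c_v,\qquad \sigma_v(\lambda_j)\to\sigma_v\in[-\infty;+\infty],\qquad\theta_v(\lambda_j)\to\theta_v.
$$
We may also assume that the corresponding probability measures $R_0^{-1}|\Phi(v\cdot x)|^2dx$ converge to some $\nu_v$. Proposition 3.1 gives $\sum_{\mathscr P}c_v\le1$ and $\hat\mu(lv)=c_v\hat\nu_v(lv)$ for $l\ne0$. Thus $v$ is active exactly when $c_v>0$ and $\nu_v\ne dx$. The spectrum of $\nu_v$ lies in $\mathbb Zv$, and the sets $\mathbb Zv\setminus\{0\}$ partition $\Lambda\setminus\{0\}$. This proves the first formula of (13).

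To identify $\nu_v$, we distinguish four situations.

- If $\sigma_v=+\infty$, Lemma 3.2 1) gives $\nu_v=dx$, so $v$ is not active.
- If $\sigma_v=-\infty$, Lemma 3.2 2) gives $R_0\to0$ and $\hat\nu_v(lv)=1$ for all $l$. Hence $\nu_v$ is the normalized length measure on $\gamma_v$.
- If $(\sigma_v,\theta_v)$ is finite and regular, $R_0$ has a finite positive limit. Then $\nu_v$ is proportional to $|\Phi_{\sigma_v,\theta_v}(v\cdot x)|^2dx$, and $\nu_v\ne dx$ by Lemma 3.1.
- If $(\sigma_v,\theta_v)$ is finite and not regular, then $R_0\to+\infty$. The real unit vector $(a_n/\sqrt{R_0})$ concentrates on the indices such that $n+\theta_v=\pm\sqrt{\sigma_v}$. Either $\nu_v=dx$, or there are two such indices and $\nu_v$ is as in a), with $l_v=2\sqrt{\sigma_v}$.

For active $v$, (11) shows that $R_0/M(\lambda_j)$ has a finite positive limit. The value of $M$ therefore selects the same situation for all active vectors. This gives a), (14) and c).

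In case b), Lemma 3.2 3) bounds the density (14) by $C(c_v+M^{-1/3}c_v^{2/3}|v|^{-4/3})$. These bounds are summable, because
$$
\sum c_v^{2/3}|v|^{-4/3}\le\Big(\sum c_v\Big)^{2/3}\Big(\sum|v|^{-4}\Big)^{1/3}<+\infty.
$$

It remains to describe the lift. For $w=lv\ne0$, Lemma 2.2 shows that $\tilde\mu_w$ is supported in $\{\pm e_v\}$. Since $\hat g_\lambda$ is real and even, the substitution $\xi\mapsto-\xi-w$ in (2) shows that $\tilde\mu_w$ is even. Hence $\tilde\mu_w=\hat\mu(w)(\delta_{e_v}+\delta_{-e_v})/2$. Finally, the points of $L_{\pm N_v}(v)$ with $|\xi|^2\le\lambda+\sqrt\lambda$ have directions tending to $\pm e_v$. By (4), $\tilde\mu_0$ gives mass at least $c_v/2$ to each of these two directions. We define $\varrho$ by subtracting these masses from $\tilde\mu_0$, for $v\in\mathscr A$. ∎

**Remark 4.1.** In case b), every $v$ with $\sigma_v$ finite is active. Indeed $R_0$ stays bounded by (11), so that $(\sigma_v,\theta_v)$ is regular and $c_v>0$.

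Active geodesics must be close to threshold at the same energies. This constrains their lengths.

**Proposition 4.1.** *1) If the Gram matrix of $\Lambda$ is proportional to a matrix with algebraic entries, then for every quantum limit the numbers $|v|$, $v\in\mathscr A$, span a $\mathbb Q$-vector space of dimension at most two.*

*2) On almost every torus, every quantum limit satisfies $\mathrm{card}\,\mathscr A\le2$.*

*Proof.* Let $v$ be active. Either $\sigma_v(\lambda_j)$ is bounded, or it tends to $-\infty$. In the second case, (11), Lemma 3.2 2) and (3) give $|\sigma_v(\lambda_j)|^{-3/2}\ge c\lambda_j^{-1/3}$. In both cases $|\sigma_v(\lambda_j)|\le C\lambda_j^{2/9}$, and (8) yields
$$
\big||v|\sqrt{\lambda_j}-N_v(\lambda_j)\big|\le C\lambda_j^{-5/18}. \tag{15}
$$
If $v_1,v_2,v_3$ are active, it follows that infinitely many integers $N=N_{v_1}(\lambda_j)$ satisfy
$$
\mathrm{dist}\big(N|v_i|/|v_1|,\mathbb Z\big)\le CN^{-5/9},\qquad i=2,3.
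$$
Since $5/9>1/2$, Lemma A.2 gives 1). For three pairwise non-proportional vectors of $\mathbb Z^2$, the values at these vectors are linear coordinates on the space of binary quadratic forms. Hence the metric part of Lemma A.2 shows that a given triple can be active only on a null set of tori. There are countably many triples, which gives 2). ∎

## 5 Quantum limits in the rational case

In this section, $\mathbb T$ is rational.

### 5.1 Preliminaries

The next lemma provides many closed geodesics whose lengths are integer multiples of a given one. The congruences are only needed in §5.3.

**Lemma 5.1.** *Let $v$ be primitive and let $Q\ge1$ be an integer. There is a family of pairwise non-proportional primitive vectors $v'$ such that*
$$
|v'|=k|v|\ \text{ with }k\in\mathbb N,\qquad k\equiv1\ (\mathrm{mod}\ Q),\qquad v'\equiv v\ (\mathrm{mod}\ Q\Lambda),\qquad \sum_{v'}\frac1{|v'|}=+\infty.
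$$

*Proof.* The statement is invariant under scaling, so we may assume that all scalar products in $\Lambda$ are integers. Complete $v$ to a basis $(v,u)$ and set
$$
A=|v|^2,\qquad B=v\cdot u,\qquad D=A|u|^2-B^2,\qquad v^\perp=Au-Bv.
$$
Then $v^\perp\cdot v=0$ and $|v^\perp|^2=D|v|^2$. For coprime positive integers $(p,q)\equiv(1,0)$ modulo $2ADQ$, define
$$
v'=(p^2-Dq^2)\,v+2pq\,v^\perp=(p^2-Dq^2-2Bpq)\,v+2Apq\,u.
$$
We have $|v'|=(p^2+Dq^2)|v|$, and both congruences hold.

A prime dividing the second coordinate divides $p$ or $q$. Modulo this prime, the first coordinate is then $-Dq^2$ or $p^2$ respectively. It is nonzero, because $D$ divides $q$ and $\gcd(p,q)=1$. So $v'$ is primitive.

The angle from $v$ to $v'$ is $2\arctan(q\sqrt D/p)\in(0;\pi)$, so distinct pairs give non-proportional vectors. Finally, the coprime pairs in the class $(1,0)$ have positive density in $\mathbb N^2$. Therefore $\sum(p^2+Dq^2)^{-1}$ diverges. ∎

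### 5.2 The case of one scatterer

We call $v$ and $v'$ *commensurable* if $|v|/|v'|\in\mathbb Q$. On the square torus, this means that $|v|^2$ and $|v'|^2$ have the same squarefree part.

**Theorem 5.1.** *On a rational torus, every quantum limit has a Lipschitz density which is positive almost everywhere, and $\mathscr A$ meets at most two commensurability classes. More precisely, with the notation of Theorem 4.1:*

*a) If $M=+\infty$, the density is a trigonometric polynomial whose nonzero frequencies lie on at most two circles centred at the origin.*

*b) If $0<M<+\infty$, the density is*
$$
1+\frac8M\sum_{v\in\mathscr A}\frac{\Phi_{\sigma_v,\theta_v}(0)}{|v|^4}\sum_{l\ge1}\frac{\cos(l\,v\cdot x)}{l^2-4\sigma_v}, \tag{16}
$$
*and $|v|^2\sigma_v$ depends only on the class of $v$. When $4\sigma_v=l^2$, the quotient $\Phi(0)/(l^2-4\sigma_v)$ stands for $R_l/2$.*

*c) If $M=0$, then $\mu=dx$.*

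*Proof.* We keep the subsequence used in the proof of Theorem 4.1, and we begin with c). Assume that $M=0$ and that some $v$ is active. Then
$$
s_j:=\lambda_j-N_v(\lambda_j)^2/|v|^2\longrightarrow-\infty.
$$
Let $v'$ be given by Lemma 5.1, with $|v'|=k|v|$. By (15), $N_{v'}(\lambda_j)=kN_v(\lambda_j)$ for large $j$, so that $\sigma_{v'}(\lambda_j)=s_j/|v'|^2$. From (11) and Lemma 3.2 2), we get
$$
c_{v'}(\lambda_j)\sim\frac{\pi}{M(\lambda_j)\,|s_j|^{3/2}\,|v'|}.
$$
The same formula holds for $v$. Hence $c_{v'}=c_v|v|/|v'|$ and $\sum c_{v'}=+\infty$. This contradicts Proposition 3.1 and proves c).

From now on $M>0$, so $\sigma_v$ is finite for all $v\in\mathscr A$. Each class consists of the $v$ with $|v|\in\sqrt{rd}\,\mathbb N$ for one squarefree integer $d$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. By Proposition 4.1, $\mathscr A$ meets at most two classes.

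Let $v,v'\in\mathscr A$ be commensurable. By (15), $N_v/|v|-N_{v'}/|v'|$ tends to zero. It belongs to a discrete subgroup of $\mathbb R$, so it vanishes for large $j$. Therefore $|v|^2\sigma_v=|v'|^2\sigma_{v'}$. In case a), the frequencies $\pm l_vv$ have modulus $2|v|\sqrt{\sigma_v}$, which takes at most two values. This proves a).

In case b), formula (16) follows from (14) and (6). Let us prove the Lipschitz property. Each term (14) is Lipschitz. For all but finitely many $v\in\mathscr A$ we have $|\sigma_v|\le1/8$, because $|v|^2\sigma_v$ is bounded. For these $v$, since $|\theta_v|\le1/2$, we have $\sum_{n\ne0}|a_n|\le C$ and $|a_0|\ge1$. Thus
$$
|\Phi_{\sigma_v,\theta_v}(0)|\le C|a_0|\le CR_0^{1/2}\le C(Mc_v)^{1/2}|v|^2.
$$
The functions $\sum_{l\ge1}\cos(lt)/(l^2-4\sigma)$ are uniformly Lipschitz for $|\sigma|\le1/8$. Indeed, they differ from the piecewise quadratic function $\sum\cos(lt)/l^2$ by series with coefficients $O(l^{-4})$. So the term $v$ of (16) has Lipschitz constant at most $C(c_v/M)^{1/2}|v|^{-1}$.

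By Lemma A.1, there are $O(k^{2/3})$ lattice points of modulus $\sqrt{rd}\,k$. Hence $\sum_{v\in\mathscr A}|v|^{-2}<+\infty$, and the Lipschitz constants are summable by the Cauchy–Schwarz inequality.

Finally, (13) writes the density as a convex combination of functions which are positive almost everywhere. ∎

**Corollary 5.1.** *For every nonempty open subset $U$ of a rational torus, $\liminf_{\lambda\to+\infty}\int_U|g_\lambda|^2dx>0$.*

*Proof.* Otherwise, some quantum limit would vanish on $U$. ∎

### 5.3 The case of several scatterers

Absolute continuity does not depend on the number, the positions or the couplings of the scatterers.

**Theorem 5.2.** *Let $Z$ be a finite subset of a rational torus. Let $(u_j)$ be bounded in $L^2(\mathbb T)$ and satisfy $\Delta u_j+\lambda_ju_j=0$ in $\mathbb T\setminus Z$, with $\lambda_j\to+\infty$. Then every weak limit $\mu$ of $|u_j|^2dx$ is absolutely continuous.*

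*Proof.* We omit the index $j$ and extract subsequences freely.

*i) Reduction.* The distribution $\Delta u+\lambda u$ belongs to $H^{-2}(\mathbb T)$ and is supported in $Z$. It is therefore a combination of Dirac masses. Choose $Q\ge1$ such that $Q(z-z')=0$ whenever $z,z'\in Z$ and $z-z'$ has finite order.

Split $u$ into $Q^2$ pieces according to the class of the frequency modulo $Q\Lambda$. Since $|u|^2$ is at most $Q^2$ times the sum of the squared moduli of the pieces, it suffices to treat one piece. So we assume that $\hat u$ is supported in a coset $X=\xi_0+Q\Lambda$. After grouping the points of $Z$ whose differences have finite order, we have
$$
(|\xi|^2-\lambda)\,\hat u(\xi)=P(\xi):=\sum_{z\in Z'}\zeta_z\,e^{-i\xi\cdot z},\qquad\xi\in X, \tag{17}
$$
where differences of distinct points of $Z'$ have infinite order. Set $|\zeta|^2=\sum|\zeta_z|^2$.

We say that a primitive $v$ *separates* if the numbers $Qv\cdot z$, $z\in Z'$, are distinct modulo $2\pi$. A point annihilated by two independent characters has finite order. Hence all but finitely many $v$ separate. Note also that $L_m(v)$ meets $X$ exactly when $m\equiv\det(\xi_0,v)$ modulo $Q$. The intersection is then a progression of step $Qv$.

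*ii) Bound on $\zeta$.* Fix a separating $v$, and let $0\le m<N=N_v(\lambda)$ be such that $L_m(v)$ meets $X$. By (8), there are $\mathrm{card}\,Z'$ consecutive points of $L_m(v)\cap X$ at which $||\xi|^2-\lambda|\le C\sqrt{\sigma_m}$. Inverting the Vandermonde system (17) at these points gives
$$
|\zeta|^2\le C\sigma_m\sum_{\xi\in L_m(v)}|\hat u(\xi)|^2.
$$
We divide by $\sigma_m\le C(N-m)\sqrt\lambda$ and sum over $m$. This yields
$$
|\zeta|^2\le C\sqrt\lambda/\log\lambda. \tag{18}
$$
By (3), (17) and (18), property (4) holds.

For $v\in\mathscr P$, let $\mu^v$ be the projection on $\mathbb T$ of the restriction of $\tilde\mu$ to $\mathbb T\times\{\pm e_v\}$. Lemma 2.2 shows that $\mu^v$ has spectrum in $\mathbb Zv$ and that $\mu-\sum_v\mu^v$ is a multiple of $dx$. Since $\mu^v\le\mu$, it now suffices to prove that, for each $v$, the image of $\mu$ under $x\mapsto t=v\cdot x$ is absolutely continuous.

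*iii) Modal decomposition.* Fix any $v\in\mathscr P$. The image of $|u|^2dx$ is $\sum_m|y_m(t)|^2dt/2\pi$, where
$$
y_m(t)=\sum_{\xi\in L_m(v)}\hat u(\xi)\,e^{i(n+m\tau_v)t}.
$$
By (8) and (17), $y_m''+\sigma_my_m=0$ outside the fixed discrete set $v\cdot Z'+(2\pi/Q)\mathbb Z$. By (7), the modes with $\sigma_m\ge-S$ contribute together a density bounded by $C_S$. This includes all modes with $|m|<N$. By (10), (18) and Lemma 3.2 2), the modes with $|m|>N$ have total mass $O(|\zeta|^2\lambda^{-3/4})=o(1)$.

We are left with $m=N$ or $m=-N$, in the situation where $L_m(v)$ meets $X$ and $s:=\lambda-N^2/|v|^2\to-\infty$. The mass of this mode is at most $C\eta$, with $\eta=|\zeta|^2|s|^{-3/2}$. We must show that $\eta\to0$.

*iv) Comparison with other geodesics.* Take a separating $v'$ from Lemma 5.1, with $|v'|=k|v|$. Thanks to the congruences, $L_{km}(v')$ meets $X$. For some $\xi_1\in X$ and $\theta\in\mathbb R$, the mass of $\hat u$ on this line is
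$$
\sum_{n\in\mathbb Z}\frac{|P(\xi_1+nQv')|^2}{\big(|v'|^2(Qn+\theta)^2+|s|\big)^2}=\Big(\frac{\pi}{2Q|v'|}+o(1)\Big)\eta .
$$
Indeed, the diagonal terms of $|P|^2$ give a Riemann sum. The other terms contribute $O(|\zeta|^2s^{-2})$ by summation by parts, because $v'$ separates.

Two such lines share at most one point, whose mass is $O(|\zeta|^2s^{-2})=o(\eta)$. Summing over any finite set of these $v'$, we obtain
$$
\limsup\eta\le C\Big(\sum|v'|^{-1}\Big)^{-1},
$$
with $C$ independent of the set. By Lemma 5.1, $\eta\to0$. ∎

**Remark 5.1.** By reflection, Theorem 5.2 applies to a Dirichlet or Neumann rectangle with sides $a,b$ such that $a^2/b^2\in\mathbb Q$, containing finitely many scatterers at arbitrary interior points.

## 6 Existence of non-polynomial limits

We now show that case b) of Theorem 4.1 occurs for actual eigenfunctions.

**Theorem 6.1.** *On almost every torus, the following holds for all $v\in\mathscr P$. For every $\alpha\in\mathbb R$, some sequence of solutions of the strong coupling equation (1)-ii) has a quantum limit of type b) for which $v$ is active. For all but finitely many $\alpha$, the density of this limit is not of class $C^1$.*

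*Proof.* *i) Choice of the thresholds.* Fix $v$ by its integer coordinates, and parametrize the tori by $\beta=|v|^4$ and $\tau=\tau_v$. Then
$$
|v|^2|\xi|^2=m^2+\beta(n+m\tau)^2.
$$
By Fubini's theorem and countability, it suffices to fix $\tau$ and $K\ge2$, and to treat almost every $\beta\ge2/K^2$. Set $T_N=N^2/|v|^2$ and
$$
f_N(\beta)=\sum_{|m|\le KN,\ |n+m\tau|\le KN}\frac1{m^2-N^2+\beta(n+m\tau)^2-i}.
$$
The lattice points omitted from this sum satisfy $|\xi|^2\ge2T_N$, and they contribute $O(1)$ to $F(T_N+i|v|^{-2})$. The sum of $|\xi|^2/(|\xi|^4+1)$ over the remaining points is $\pi\log T_N+O(1)$. For fixed $\beta$, we deduce
$$
F(T_N+i|v|^{-2})+\pi\log T_N=|v|^2f_N(\beta)+O(1). \tag{19}
$$

We bound $f_N$ by the classical argument for Kolmogorov's inequality. The rational function $f_N$ is bounded and has positive imaginary part on $\{\mathrm{Im}\,\beta\le0\}$. Hence $|f_N|^{1/2}\le\sqrt2\,\mathrm{Re}\,(f_N/i)^{1/2}$ there, and Poisson's formula gives
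$$
\frac1\pi\int_{\mathbb R}|f_N(\beta)|^{1/2}\frac{d\beta}{1+\beta^2}\le\sqrt2\,|f_N(-i)|^{1/2}.
$$
Summing first over $n$, we find
$$
|f_N(-i)|\le C\sum_{|m|\le KN}\big(1+|m^2-N^2|\big)^{-1/2}\le C_K.
$$
By Fatou's lemma, for almost every $\beta$ the sequence $f_N(\beta)$ has a bounded subsequence. We fix such a $\beta$ and such a subsequence.

*ii) Solution of the spectral equation.* Set $E_\xi=|\xi|^2-T_N$ and $H_N(s)=F(T_N+s)+\pi\log T_N$. The imaginary part of (19) gives
$$
\sum_\xi(1+E_\xi^2)^{-1}\le C. \tag{20}
$$
Subtracting the real part of (19) from $H_N(s)$ and using (20), we get, for $0\le s\le3|v|^2$,
$$
H_N(s)=\sum_{|E_\xi|\le6|v|^2}\frac1{E_\xi-s}+O(1). \tag{21}
$$
By (20), this sum has a bounded number of terms.

The line $L_N(v)$ provides one pole of $H_N$ in $[0;|v|^2/4]$ and another in $[|v|^2;9|v|^2/4]$. Between them, there are therefore two consecutive poles whose distance is bounded below. After extraction, these poles converge to some $E^-<E^+$.

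By (20) and (21), the functions $H_N$ and $H_N'=M(T_N+\cdot)$ are bounded on compact subsets of $(E^-;E^+)$. Moreover $H_N'\ge c$ there. After a further extraction, $H_N$ converges locally uniformly to a strictly increasing continuous function $H$. Formula (21) gives
$$
H(s)\le C-\frac1{s-E^-}\ \text{ near }E^-,\qquad H(s)\ge\frac1{E^+-s}-C\ \text{ near }E^+.
$$
Thus $H$ is a bijection from $(E^-;E^+)$ onto $\mathbb R$.

Given $\alpha$, equation (1)-ii) consequently has solutions $\lambda_N=T_N+s_N$ with $s_N\to H^{-1}(\alpha)$. The numbers $M(\lambda_N)$ stay between two positive constants. Any resulting quantum limit is of type b), with $\sigma_v=H^{-1}(\alpha)/|v|^2\in(0;9/4)$. By Remark 4.1, $v$ is active.

*iii) Lack of smoothness.* For all but finitely many $\alpha$, the number $2\sqrt{\sigma_v}$ is not an integer. Then $\Phi_{\sigma_v,\theta_v}(0)\ne0$ by (5). By (6) and (14), the average of the density in the direction $e_v$ is a nonzero multiple of $\sum_{l\ge1}\cos(l\,v\cdot x)/l^2$, plus a function of class $C^1$. This average has a corner along $\gamma_v$, so the density is not of class $C^1$. ∎

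## 7 Concluding remarks

For one scatterer, the norm of the Green's function decides which of three explicit families of profiles makes up a quantum limit. On rational tori the singular family is absent, and Jakobson's two circles are replaced by two classes of commensurable geodesics. On almost every torus, at most two geodesics are active in a given limit, and strong coupling makes each geodesic active in some limit.

Theorems 4.1 and 5.1 give the form of every limit. They do not say which values of the parameters, or which measures $\varrho$, are attained for a given coupling. In particular, we do not know whether case b) occurs with $\mathscr A\ne\emptyset$ on the square torus. We also leave open whether case c) occurs with $\mathscr A\ne\emptyset$ on some irrational torus. This would require arbitrarily large gaps in the Laplace spectrum near the thresholds $N^2/|v|^2$. Three-dimensional tori, which are also part of the question in [16], are not treated here.

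## Appendix

We state the two classical results used above. The first is the lattice point estimate of Sierpiński, Landau and van der Corput (see [4]).

**Lemma A.1.** *For a planar lattice $\Lambda$ of covolume one, $\mathrm{card}\{\xi\in\Lambda\,|\,|\xi|^2\le Y\}=\pi Y+O(Y^{1/3})$ as $Y\to+\infty$.*

The second combines the Borel–Cantelli lemma and a theorem of Schmidt [13].

**Lemma A.2.** *Let $\delta>1/2$. For almost every $(x_1,x_2)\in\mathbb R^2$, only finitely many positive integers $N$ satisfy $\max_i\mathrm{dist}(Nx_i,\mathbb Z)\le N^{-\delta}$. The same is true whenever $x_1,x_2$ are real algebraic numbers such that $1,x_1,x_2$ are linearly independent over $\mathbb Q$.*
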